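\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Colengths of Jacobian Modules and Almir\'on's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

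\begin{document}

\begin{abstract}
For a matrix with cokernel of finite length over a reduced local ring, we compare its image with the isomorphic copies of that image over valuation rings. We deduce that the Milnor number of an isolated complete intersection singularity is at most a constant times its Tjurina number, with an explicit constant depending only on the dimension. This gives, in every dimension and codimension, a bound of the kind sought in a problem of P.~Almir\'on. Finally, we find the optimal constant for surfaces in every codimension, and we show that the Dimca--Greuel bound $4/3$ fails for complete intersection curves in every codimension above one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subseteq(\CC^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\geq1$ and codimension $c=N-n$. Its Tjurina number $\tau$ never exceeds its Milnor number $\mu$ \cite{Gre,LS}. A problem of P.~Almir\'on \cite[Problem 1]{Alm} concerns the opposite direction. It asks whether, for given $n$ and $c$, there is a rational number $\gamma<1$ such that $\mu-\tau<\gamma\mu$ for all singular $X$, and such that $(\mu-\tau)/\mu$ tends to $\gamma$ along a family of growing multiplicity. Put
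\[
\rho(n,c):=\sup\{\mu(X)/\tau(X)\mid X\text{ is a singular ICIS of dimension $n$ in }\CC^{n+c}\}.
\]
A bound with $\gamma<1$ exists exactly when $\rho(n,c)$ is finite, and this finiteness is the first difficulty.

Most of the literature deals with hypersurfaces. Liu \cite{Liu} obtained $\rho(n,1)\leq n+1$ from the Brian\c{c}on--Skoda theorem. Dimca and Greuel \cite{DG} asked whether $\mu/\tau<4/3$ for plane curves. This was proved for branches in \cite{ABM,GHe} and in general in \cite{Alm}, where it is also extended to space branches having the semigroup of a plane branch. Ma and Zuo \cite{MZ} recently found a sharp bound for hypersurfaces of any dimension. In higher codimension, curves satisfy $\mu<2\tau$ \cite[Theorem 1.1]{DG}, and for surfaces Wahl \cite{Wah} bounded $\mu-\tau$ by twice the geometric genus. For an arbitrary ICIS, Parameswaran and Upmanyu \cite{PU} showed that $\mu$ is bounded by some function of $\tau$ and $n$. Their proof is not effective. To our knowledge, the finiteness of $\rho(n,c)$ was open for all $n\geq3$ and $c\geq2$.

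Our approach bears some resemblance to Maitra's work on partial trace ideals \cite[Theorems 2.5 and 5.2]{Mai}. Over a one-dimensional domain, he moves a module through its isomorphic copies, reads the change of colength from the valuation of the normalization, and takes the copy of least colength. We work with the Jacobian module, whose colength is $\tau$. Its copies are formed using the Rees valuations of the Jacobian ideal, so that the dimension can be arbitrary. Each copy then gives a lower bound for $\tau$, and instead of selecting one copy we average over all of them. The main result is the following (see Theorems \ref{uniform} and \ref{codim}).

\begin{theoremx}\label{A}
Let $X$ be a singular ICIS of dimension $n\geq1$ and codimension $c$. Then
\begin{itemize}
\item[$(a)$] $\mu<4\exp\big(n(n+1)/2\big)\,\tau$;
\item[$(b)$] $\mu\leq(cn+2c-1)\,\tau$.
\end{itemize}
In particular, $\rho(n,c)$ is finite for all $n$ and $c$, and is bounded independently of $c$.
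\end{theoremx}

Part $(a)$ makes the theorem of \cite{PU} effective and linear in $\tau$. Part $(b)$ is better in small codimension, and for $c=1$ it is Liu's inequality. The proof of $(a)$ rests on a statement about arbitrary matrices, in which the number of rows plays no role (see Theorem \ref{fitting}). We write $\lambda(\cdot)$ for length and a bar for integral closure.

\begin{theoremx}\label{B}
Let $R$ be a reduced Noetherian local ring of positive dimension. Let $A$ be a $c\times(c+n)$ matrix over $R$, with $n\geq1$, whose cokernel $T$ is non-zero and of finite length. Let $J$ be the ideal of maximal minors of $A$. Then for every $k\geq0$,
\[
\lambda\big(R/\overline{J^k}\big)\leq\Big(1+\frac1n\Big)\exp(nk)\,\lambda(T).
\]
\end{theoremx}

For surfaces we answer Almir\'on's problem completely (see Theorem \ref{surfaces}).

\begin{theoremx}\label{C}
Every singular ICIS of dimension two in $\CC^{c+2}$ satisfies
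\[
\mu-\tau<\frac{3c+1}{6c+6}\,\mu,
\]
and the constant is approached by a family of growing multiplicity. Thus $\rho(2,c)=(6c+6)/(3c+5)$.
\end{theoremx}

The inequality here follows by combining theorems of Wahl \cite{Wah} and Enokizono \cite{Eno}. The new point is optimality for $c\geq2$; the case $c=1$ is \cite[Example 4.7]{Wah}. For curves, the constant of the plane does not persist (see Theorem \ref{curves}).

\begin{theoremx}\label{D}
For every $c\geq2$ there is a family of complete intersection curves of embedding dimension $c+1$ and growing multiplicity with $\liminf\mu/\tau>4/3$. Moreover, $\liminf_{c\to\infty}\rho(1,c)\geq\sqrt2$.
\end{theoremx}

We do not determine $\rho(n,c)$ when $c\geq2$ and $n\neq2$. In those cases the existence of a bound is settled here, but the optimal constant, and whether it is rational, remain open.

Section \ref{prelim} collects notation and known facts. Section \ref{copies} studies isomorphic copies and proves Theorem \ref{B}. Section \ref{mult} relates the resulting colengths to the multiplicity of the Jacobian ideal. Theorem \ref{A} is proved in Section \ref{application}, and Theorems \ref{C} and \ref{D} in Section \ref{explicit}. Some questions are listed at the end.

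\section{Preliminaries}\label{prelim}

For a matrix $A$, let $I_i(A)$ be the ideal of its $i\times i$ minors. The Hilbert--Samuel multiplicity of an ideal $I$ is $e(I)$. For integral closures and reductions we refer to \cite{HS}, and for complete intersection singularities to \cite{Loo}.

Let $X\subseteq(\CC^N,0)$ be an ICIS of dimension $n=N-c\geq1$, defined by $f=(f_1,\dots,f_c)$. Its local ring $(R,\m)$ is reduced and Gorenstein. By finite determinacy we take the $f_i$ to be polynomials. Colengths and integral closures of $\m$-primary ideals agree in the algebraic and the analytic local ring, and we use whichever is convenient.

\begin{definition}
Let $A=(\partial f_i/\partial x_j)$ be the $c\times N$ Jacobian matrix. The \emph{Jacobian module} is $AR^N\subseteq R^c$, and the \emph{Jacobian ideal} is $J=I_c(A)R$. We put $T^1_X=R^c/AR^N$ and $\tau(X)=\lambda(T^1_X)$. The Milnor number $\mu(X)$ is the middle Betti number of the Milnor fibre. For a zero-dimensional complete intersection, $\mu$ is the length minus one.
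\end{definition}

\begin{remark}\label{facts}
We shall use these standard results.
\begin{itemize}
\item[a)] (L\^e--Greuel \cite[5.11]{Loo}) If $f_1,\dots,f_{c-1}$ define an ICIS $Y$, possibly smooth, then $\mu(X)+\mu(Y)=\lambda(\OO_Y/I_c(A)\OO_Y)$. Likewise, if $X\cap\{x_j=0\}$ is an ICIS of dimension $n-1$ and $A'$ is $A$ without its $j$-th column, then $\mu(X)+\mu(X\cap\{x_j=0\})=\lambda(R/I_c(A')R)$.
\item[b)] (Buchsbaum--Rim \cite{BR}) Over a Cohen--Macaulay local ring $S$ of dimension $N-c+1$, a $c\times N$ matrix $A$ with cokernel of finite length satisfies $\lambda(\operatorname{coker}A)=\lambda(S/I_c(A))$.
\item[c)] The image of $\bigwedge^n\Omega_R$ in $\omega_R\cong R$ is $J$. For $n=1$ one has $\tau=\lambda(R/J)$ \cite[Theorem 1.1]{DG}. So the Tjurina number of a curve is the colength of one of the images of $\Omega_R$ studied in \cite{Mai}.
\item[d)] (\cite{Gre,GH}) If the $f_i$ are forms of degree $d$, then $\mu=\tau$, and adding terms of higher degree gives an ICIS with the same $\mu$. If moreover $n=2$, then
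\[
\mu+1=d^c\left(\tbinom{c+1}{2}d^2-c(c+2)d+\tbinom{c+2}{2}\right).
\]
\end{itemize}
\end{remark}

\section{Isomorphic Copies and Their Colengths}\label{copies}

In this section $(R,\m)$ is any reduced Noetherian local ring of positive dimension. We fix a $c\times N$ matrix $A$ over $R$, with $n=N-c\geq1$, whose cokernel $T$ is non-zero and of finite length. Then $J=I_c(A)$ is $\m$-primary.

Let $v_1,\dots,v_r$ be the Rees valuations of $J$ \cite[Chapter 10]{HS}, scaled so that $v_b(J)=1$. Each $v_b$ is a discrete valuation on the fraction field $K_b$ of $R$ modulo a minimal prime, and it is non-negative on $R$. For real numbers $s_1,\dots,s_r,s$ put
\[
\fa(s_1,\dots,s_r)=\{g\in R\mid v_b(g)\geq s_b\text{ for all }b\},\qquad \overline{J^s}=\fa(s,\dots,s).
\]
These ideals have finite colength. When $s$ is a positive integer, $\overline{J^s}$ is the integral closure of $J^s$, so the notation is consistent. Clearly $\overline{J^s}\cdot\overline{J^t}\subseteq\overline{J^{s+t}}$.

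\begin{definition}
For real $s$, let $V_b(s)=\{w\in K_b\mid v_b(w)\geq s\}$ and
\[
L(s)=\{u\in R^c\mid\text{the image of $u$ in $K_b^c$ lies in }A\cdot V_b(s)^N\text{ for all }b\}.
\]
\end{definition}

The modules $A\cdot V_b(s)^N$ are the scalar multiples of the image of $A$ over the valuation ring $V_b(0)$. We bound the colength of $L(s)$ from both sides.

Let $J_i$ be the ideal of $i\times i$ minors of the first $i$ rows of $A$. By Laplace expansion, $R=J_0\supseteq J_1\supseteq\dots\supseteq J_c=J$. Hence the numbers $\epsilon_{ib}=v_b(J_i)-v_b(J_{i-1})$ satisfy
\begin{equation}\label{sumone}
\epsilon_{ib}\geq0,\qquad \sum_{i=1}^c\epsilon_{ib}=1\quad\text{for every }b.
\end{equation}

\begin{lemma}\label{onecopy}
For every real $s$,
\[
\lambda(T)\geq\sum_{i=1}^c\lambda\big(R/\fa(s+\epsilon_{i1},\dots,s+\epsilon_{ir})\big)-N\lambda\big(R/\overline{J^s}\big).
\]
\end{lemma}

\begin{proof}
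The module $L(s)$ contains $A\cdot(\overline{J^s})^{\oplus N}$. Therefore
\[
\lambda(R^c/L(s))\leq\lambda(T)+N\lambda(R/\overline{J^s}).
\]
Now filter $R^c/L(s)$ by the images of the submodules $\{u_1=\dots=u_{i-1}=0\}$. The successive quotients are $R/\fb_i$ for $1\leq i\leq c$, where
\[
\fb_i=\{u_i\mid u\in L(s),\ u_1=\dots=u_{i-1}=0\}.
\]
It suffices to show that $v_b(\fb_i)\geq s+\epsilon_{ib}$ for all $b$.

Take $u\in L(s)$ with $u_1=\dots=u_{i-1}=0$, and write $u=Aw$ with $w\in V_b(s)^N$. Choose $i-1$ columns of $A$ whose minor $\Delta$ in the first $i-1$ rows has $v_b(\Delta)=v_b(J_{i-1})$. Append the column $u$ and take the determinant of the first $i$ rows. This determinant is $\Delta u_i$. By linearity in the last column it is also a combination of elements of $J_i$ with coefficients $w_1,\dots,w_N$. Hence $v_b(J_{i-1})+v_b(u_i)\geq s+v_b(J_i)$, as required.
\end{proof}

The ideals in Lemma \ref{onecopy} need not lie in one chain. To compare them, we refine the filtration by the $\overline{J^s}$ so that each step is attached to a single valuation. Choose an integer $D\geq1$ such that all finite values of the $v_b$ on $R$ lie in $\Gamma=\frac1D\mathbb Z_{\geq0}$. For $t\in\Gamma$ and $1\leq b\leq r+1$ put
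\[
G_{t,b}=\{g\in\overline{J^t}\mid v_{b'}(g)>t\text{ for all }b'<b\}.
\]
Then $G_{t,1}=\overline{J^t}$ and $G_{t,r+1}=\overline{J^{t+1/D}}$, so these ideals form a descending chain starting at $R$. Let $h_b(t)=\lambda(G_{t,b}/G_{t,b+1})$ for $b\leq r$.

\begin{lemma}\label{leading}
For all real $s_1,\dots,s_r$,
\[
\lambda\big(R/\fa(s_1,\dots,s_r)\big)\geq\sum_{b=1}^r\ \sum_{t\in\Gamma,\ t<s_b}h_b(t),
\]
with equality if $s_1=\dots=s_r$.
\end{lemma}

\begin{proof}
Write $\fa=\fa(s_1,\dots,s_r)$. If $t<s_b$, every element of $\fa$ has $v_b>t$, so $G_{t,b}\cap\fa\subseteq G_{t,b+1}$. Thus $(G_{t,b}+\fa)/(G_{t,b+1}+\fa)\cong G_{t,b}/G_{t,b+1}$, and the inequality follows. If the $s_b$ are equal, then $\fa$ is a member of the chain, and the sum counts exactly the steps above it.
\end{proof}

Lemma \ref{onecopy} is a count of generators and relations in the style of Golod and Shafarevich \cite{GS}. For a given $s$ its right side may be negative. A weighted average over $s$ removes the negative terms.

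\begin{theorem}\label{fitting}
For every real $k\geq0$,
\[
\lambda\big(R/\overline{J^k}\big)\leq\Big(1+\frac1n\Big)\exp(nk)\,\lambda(T).
\]
\end{theorem}

\begin{proof}
Write $[\,\cdot\,]$ for the indicator of a condition. Apply the inequality of Lemma \ref{leading} to the first $c$ terms in Lemma \ref{onecopy}, and its equality case to the last term. Since $N=c+n$, we get
\begin{equation}\label{pointwise}
\lambda(T)\geq\sum_{b,t}h_b(t)\Big(\sum_{i=1}^c[\,t-\epsilon_{ib}<s\leq t\,]-n\,[\,s>t\,]\Big)
\end{equation}
for every real $s$. Define
\[
w(s)=\begin{cases}\exp(nk)&\text{if }-1\leq s\leq0,\\ \exp(n(k-s))&\text{if }0\leq s\leq k,\\ 0&\text{otherwise.}\end{cases}
\]
Multiply \eqref{pointwise} by $w(s)$ and integrate. Only finitely many $t$ contribute, and the coefficient of $h_b(t)$ becomes
\[
\sum_{i=1}^c\int_{t-\epsilon_{ib}}^tw(s)\,ds-n\int_t^\infty w(s)\,ds.
\]
For $t>k$ the last integral vanishes, so the coefficient is non-negative. Let $0\leq t\leq k$. Since $w$ is non-increasing on $[-1,k]$, the sum is at least $w(t)\sum_i\epsilon_{ib}=w(t)$ by \eqref{sumone}. Also $n\int_t^\infty w=w(t)-1$. So the coefficient is at least $1$. Therefore
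\[
\lambda(R/\overline{J^k})\leq\sum_b\sum_{t\leq k}h_b(t)\leq\lambda(T)\int w=\Big(\exp(nk)+\frac{\exp(nk)-1}{n}\Big)\lambda(T).\qedhere
\]
\end{proof}

\section{Relationship With the Multiplicity of the Jacobian Ideal}\label{mult}

We return to the setting of Section \ref{prelim}. The next lemma is a case of the Brian\c{c}on--Skoda type theorem of Ein, Ishii and Musta\c{t}\u{a} \cite{EIM}. We include the usual proof, which also covers reducible curves.

\begin{lemma}\label{BS}
Let $S$ be the local ring of an ICIS of dimension $d\geq1$, possibly smooth, with Jacobian ideal $J_S$. If $Q\subseteq S$ is generated by a system of parameters, then $\overline{J_SQ^d}\subseteq Q$.
\end{lemma}

\begin{proof}
Take a projective resolution $W\to\operatorname{Spec}S$ with $J_S\OO_W=\OO_W(-K)$ and $Q\OO_W=\OO_W(-G)$. Let $\eta$ be a generator of $\omega_S$. By Remark \ref{facts}(c), the forms in $J_S\eta$ are regular on $W$, so $\OO_W(-K)\eta\subseteq\omega_W$. Hence $u\eta\in H^0(W,\omega_W(-dG))$ for every $u\in\overline{J_SQ^d}$.

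The $d$ generators of $Q$ give an exact Koszul complex
\[
0\to\omega_W\to\omega_W(-G)^{\oplus d}\to\dots\to\omega_W(-(d-1)G)^{\oplus d}\to\omega_W(-dG)\to0.
\]
Since $-G$ is relatively nef, no term has higher cohomology, by the relative Kawamata--Viehweg vanishing theorem \cite[Section 9.1]{Laz}. So the last map is surjective on global sections. Thus $u\eta\in Q\cdot H^0(W,\omega_W)\subseteq Q\omega_S$, and $u\in Q$.
\end{proof}

\begin{proposition}\label{half}
Let $X$ be a singular ICIS of dimension $n\geq1$. Then
\[
\mu(X)<e(J)\leq2\,\lambda\big(R/\overline{J^{(n+1)/2}}\big).
\]
\end{proposition}

\begin{proof}
The blow-up of $J$ is the Nash blow-up of $X$. Its fibre over $0$ parametrizes the limits of tangent planes and has dimension at most $n-1$. The hyperplanes containing a given $n$-plane form a $\PP^{c-1}$. Since $(n-1)+(c-1)<N-1$, a general hyperplane contains no limit of tangent planes. Choose coordinates so that $\{x_N=0\}$ is general, and let $A'$ be $A$ without its last column. The maximal minors of $A'$ then generate the pull-back of $J$ on the blow-up. So $I_c(A')R$ is a reduction of $J$.

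Let $Q\subseteq I_c(A')R$ be a reduction with $n$ generators. The section $X\cap\{x_N=0\}$ is singular, so its Milnor number is positive. By Remark \ref{facts}(a),
\[
\mu(X)<\lambda(R/I_c(A')R)\leq\lambda(R/Q)=e(J).
\]

Let $I$ be the image of $\overline{J^{(n+1)/2}}$ in the Artinian Gorenstein ring $R'=R/Q$. Lemma \ref{BS} gives $\overline{J^{n+1}}=\overline{JQ^n}\subseteq Q$, so $I^2=0$. Hence $\lambda(I)\leq\lambda(0:_{R'}I)=\lambda(R'/I)$, and
\[
e(J)=\lambda(R')\leq2\lambda(R'/I)\leq2\lambda\big(R/\overline{J^{(n+1)/2}}\big).\qedhere
\]
\end{proof}

\section{Application to $T^1_X$: Almir\'on's Problem}\label{application}

The two preceding sections give the bound that is uniform in the codimension.

\begin{theorem}\label{uniform}
Let $X$ be a singular ICIS of dimension $n\geq1$, with Jacobian ideal $J$. Then
\[
\mu(X)<e(J)\leq2\Big(1+\frac1n\Big)\exp\Big(\frac{n(n+1)}2\Big)\,\tau(X).
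\]
\end{theorem}

\begin{proof}
The Jacobian matrix has size $c\times(c+n)$ and cokernel $T^1_X$. Apply Theorem \ref{fitting} with $k=(n+1)/2$, and combine it with Proposition \ref{half}.
\end{proof}

For the second bound we follow the plan of \cite{Liu} and look for a power of an equation that kills a module of length at least $\mu$. Liu uses the integrality of a function over its Jacobian ideal. The following lemma replaces this fact.

\begin{lemma}\label{sard}
After a general linear change of $f_1,\dots,f_c$, put $Y=\{f_1=\dots=f_{c-1}=0\}$. There is a constant $C>0$ such that
\[
|f_c(x)|\,|y|\leq C\,|yA(x)|
\]
for all $x\in Y$ near $0$ and all row vectors $y\in\CC^c$.
\end{lemma}

\begin{proof}
On $\CC^N\times\PP^{c-1}$, with coordinates $(x,[y])$, consider the ideal generated by the $f_i$ and the ideal generated by the entries of $yA(x)$. Take a log resolution $W$ on which they define divisors $\sum a_EE$ and $\sum b_EE$, respectively. The map $[f_1:\dots:f_c]$ extends to a morphism $\phi:W\to\PP^{c-1}$. Call a prime divisor $E$ \emph{bad} if $b_E>a_E$. We claim that $\phi(E\cap\{f=0\})$ is not dense in $\PP^{c-1}$ when $E$ is bad.

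Suppose first that $a_E=0$. Then $E$ lies over the critical locus of $f$. By Sard's theorem, $f(E)$ lies in a proper subvariety $\Delta\subset\CC^c$. Points with $f\neq0$ are dense in $E$. Hence $\phi(E\cap\{f=0\})$ lies in the projectivized tangent cone of $\Delta$ at $0$, which has dimension at most $c-2$.

Suppose next that $a=a_E>0$. Near a general point of $E$, let $u$ be an equation of $E$, and write $f=u^a\varphi$ with $\varphi$ a nowhere vanishing vector. The form
\[
y\cdot df=u^{a-1}\big(a\,(y\cdot\varphi)\,du+u\,y\cdot d\varphi\big)
\]
equals $yA(x)\,dx$, so it is divisible by $u^{a+1}$. It follows that $y\cdot\varphi=u\psi$ for some function $\psi$, and then that $a\psi\,du+y\cdot d\varphi$ is divisible by $u$. Restricting to $E$, we find that $\varphi|_E$ and its first derivatives lie in the hyperplane annihilated by $y$. So $\phi|_E$ is not dominant. This proves the claim.

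After a general linear change of the $f_i$, the point $p=[0:\dots:0:1]$ avoids these finitely many sets. The compact set $\phi^{-1}(p)\cap\{x=0\}$ then meets no bad divisor. Hence $|f|\,|y|\leq C|yA|$ on a neighbourhood of it. By properness, this neighbourhood contains all points of $\phi^{-1}(p)$ with $x$ small. Every point of $W$ over $(Y\setminus X)\times\PP^{c-1}$ lies in $\phi^{-1}(p)$, and on $X$ the inequality is trivial.
\end{proof}

\begin{theorem}\label{codim}
Let $X$ be a singular ICIS of dimension $n\geq1$ and codimension $c$, and let $Y$ be as in Lemma \ref{sard}. Then $Y$ is an ICIS, possibly smooth, and
\[
\mu(X)+\mu(Y)\leq(cn+2c-1)\,\tau(X).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{sard}, the matrix $A$ has rank $c$ on $Y\setminus X$ near $0$. It also has rank $c$ on $X\setminus\{0\}$. So $Y$ is an ICIS of dimension $n+1$, and $I=I_c(A)\OO_Y$ has finite colength.

Along $Y$, all singular values of $A$, and of the matrix of its first $c-1$ rows, are at least $|f_c|/C$. The product of the singular values of a matrix is the norm of its vector of maximal minors. The analytic criterion for integral dependence \cite{LT} therefore gives
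\[
f_c^{\,c}\in\overline I,\qquad f_c^{\,c-1}\in\overline{J_Y},
\]
where $J_Y$ is the Jacobian ideal of $Y$. Let $Q\subseteq I$ be a reduction with $n+1$ generators, and put $k=c(n+1)+c-1$. By Lemma \ref{BS},
\[
f_c^{\,k}\in\overline{J_YQ^{n+1}}\subseteq Q\subseteq I.
\]
Thus $f_c^{\,k}$ kills $B=\OO_Y^c/A\OO_Y^N$. Each $f_c^jB/f_c^{j+1}B$ is a quotient of $B/f_cB=T^1_X$, so $\lambda(B)\leq k\,\tau(X)$. Finally, $\lambda(B)=\lambda(\OO_Y/I)=\mu(X)+\mu(Y)$ by Remark \ref{facts}(a),(b).
\end{proof}

\section{Explicit Computations for Surfaces and Curves}\label{explicit}

Both families below are obtained by adding terms of higher degree to weighted homogeneous equations. The Euler relation then puts new elements into the Jacobian module, as in \cite[Example 4.7]{Wah} and \cite[Example 4.1]{DG}.

\subsection{Surfaces}

Let $X$ be a singular two-dimensional ICIS of embedding dimension $\nu$ and geometric genus $p_g$. Let $b_1,b_2$ be the Betti numbers of the exceptional set of the minimal resolution. The number $b_1$ is the same on every resolution. Wahl \cite[Corollary 2.9]{Wah} proved that
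\begin{equation}\label{wahl}
\mu-\tau\leq2p_g-b_1.
\end{equation}
Enokizono \cite[Theorem 0.1]{Eno} proved that if $p_g>0$, then
\begin{equation}\label{eno}
\frac{12(\nu-1)}{3\nu-5}\,p_g\leq\mu+b_1-b_2.
\end{equation}

To show optimality we need a deformation of maximal rank. Let $V\subset\PP^{c+1}$ be a smooth curve cut out by forms $F=(F_1,\dots,F_c)$ of degree $d\geq4$. Let $S=\bigoplus_jS_j$ be its homogeneous coordinate ring. Then $S_j=H^0(\OO_V(j))$, and $\omega_V=\OO_V(a)$ with $a=cd-c-2$. A $c$-tuple $G$ of forms of degree $d$ has a Kodaira--Spencer class in $H^1(T_V)$. By Serre duality this class is a linear functional $\kappa_G$ on $S_{2a}$.

\begin{lemma}\label{maxrank}
One can choose $F$ and $G$ so that the bilinear form $(h,h')\mapsto\kappa_G(hh')$ on $S_a$ is non-degenerate.
\end{lemma}

\begin{proof}
Let each $F_i^0$ be a product of $d$ general linear forms. At most $c+1$ of the $cd$ hyperplanes pass through any point, and those that do are independent. So $V_0=\{F^0=0\}$ is a nodal union of lines. For general $G$, the curves $V_t=\{F^0+tG=0\}$ are smooth for small $t\neq0$.

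All components of $V_0$ are rational. By the standard asymptotics of periods at a nodal curve (see \cite[Chapter III]{Fay}), the normalized period matrix of $V_t$ in a suitable basis is
\[
\Pi(t)=\frac{\log t}{2\pi\sqrt{-1}}\,B+(\text{a matrix holomorphic at }t=0),
\]
with $B$ positive definite. Hence $\Pi'(t)$ is invertible for small $t\neq0$. Up to a non-zero constant, $\Pi'(t)$ is the matrix of the form $\kappa_G(hh')$ on $H^0(\omega_{V_t})$. Take $F=F^0+tG$.
\end{proof}

\begin{theorem}\label{surfaces}
Put $\gamma_c=(3c+1)/(6c+6)$. Every singular two-dimensional ICIS in $\CC^{c+2}$ satisfies $\mu-\tau<\gamma_c\mu$. For each $d\geq4$ there is such an ICIS of multiplicity $d^c$, chosen so that $(\mu-\tau)/\mu\to\gamma_c$ as $d\to\infty$.
\end{theorem}

\begin{proof}
If $p_g=0$, the inequality is immediate from \eqref{wahl}. Otherwise put $\gamma=(3\nu-5)/(6\nu-6)$. Since $\nu\leq c+2$, we have $\gamma\leq\gamma_c<1$. By \eqref{wahl} and \eqref{eno},
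\[
\mu-\tau\leq\gamma(\mu+b_1-b_2)-b_1<\gamma_c\mu.
\]

Now take $F$ and $G$ from Lemma \ref{maxrank}, and a non-zero linear form $\ell$. Let $X_0=\{F=0\}$ and $X=\{f=0\}$, where $f=F+\ell G$. By Remark \ref{facts}(d), $X$ is an ICIS with $\mu(X)=\mu(X_0)=\tau(X_0)$. Its multiplicity is $d^c$.

Let $P=\CC\{x_1,\dots,x_N\}$ and write $T^1_X=P^c/U$. The Euler relation gives
\[
\sum_jx_j\frac{\partial f}{\partial x_j}-d\cdot f=\ell G,
\]
so $\ell G\in U$. The module of initial forms of $U$ thus contains $\ell G$, together with the relations defining $T^1_{X_0}$. Therefore $\mu(X)-\tau(X)$ is at least the dimension of the cyclic submodule $S\cdot\ell G\subseteq T^1_{X_0}$.

The normal bundle sequence of $V$ gives an $S$-linear map $T^1_{X_0}\to\bigoplus_jH^1(T_V(j))$. For $h\in S_j$, it sends $h\ell G$ to the functional $h'\mapsto\kappa_G(\ell hh')$ on $S_{2a-1-j}$. So $\dim(S_j\cdot\ell G)$ is at least the rank $r_j$ of the pairing
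\[
S_j\times S_{2a-1-j}\to\CC,\qquad(h,h')\mapsto\kappa_G(\ell hh').
\]
Let $j<a$ and $0\neq h\in S_j$. Since $S$ is a domain, Lemma \ref{maxrank} gives $h''\in S_a$ with $\kappa_G(\ell^{a-j}hh'')\neq0$. Thus $h$ pairs non-trivially with $\ell^{a-j-1}h''$. This shows that $r_j=\dim S_j$, and $r_{2a-1-j}=r_j$ by symmetry. Consequently
\[
\mu(X)-\tau(X)\geq2\sum_{j<a}\dim S_j.
\]

The Hilbert series of $S$ is $(1+z+\dots+z^{d-1})^c/(1-z)^2$. Hence, as $d\to\infty$,
\[
\frac{2}{d^{c+2}}\sum_{j<a}\dim S_j\longrightarrow\int_{[0,1]^c}(c-u_1-\dots-u_c)^2\,du=\frac{c^2}4+\frac c{12}.
\]
By Remark \ref{facts}(d), $\mu/d^{c+2}\to c(c+1)/2$. The quotient of these two limits is $\gamma_c$. Together with the upper bound, this finishes the proof.
\end{proof}

\subsection{Curves}

Let $\n=(x,y)\subset\CC[x,y]$.

\begin{lemma}\label{lefschetz}
Let $H_1,H_2\in\CC[x,y]$ be coprime forms of degrees $d_1,d_2$. Let $p\geq1$, and assume that $L=d_1+d_2-p$ satisfies $0\leq L\leq2\min(d_1,d_2)$. For a general linear form $\ell$ and every $j\geq0$, the ideal $(H_1,H_2)+\n^j\ell^p$ has colength at most
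\[
d_1d_2-\lfloor L^2/4\rfloor+\tbinom{j+1}2.
\]
\end{lemma}

\begin{proof}
The algebra $\CC[x,y]/(H_1,H_2)$ has length $d_1d_2$. Its non-zero graded pieces have dimension $\min(i+1,d_1,d_2,d_1+d_2-1-i)$ in degree $i$. Every graded Artinian quotient of $\CC[x,y]$ has the strong Lefschetz property \cite[Proposition 4.4]{HMNW}, so multiplication by $\ell^p$ has maximal rank in each degree. For $0\leq i\leq L-2$, its rank on the piece of degree $i$ is therefore $\min(i+1,L-1-i)$. These ranks add up to $\lfloor L^2/4\rfloor$, and those with $i<j$ add up to at most $\binom{j+1}2$.
\end{proof}

Choose binary forms $q_1,\dots,q_s$ of degrees $k_1,\dots,k_s\geq1$ and a form $F$ of degree $m\geq\max(3,k_1+\dots+k_s)$, such that $xFq_1\cdots q_s$ is squarefree. Let $\ell$ be a general linear form, put $f=F+\ell^{m+1}$, and consider
\begin{equation}\label{curve}
X=\{f=0,\ z_1^2=q_1,\ \dots,\ z_s^2=q_s\}\subset(\CC^{s+2},0).
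\end{equation}
Away from the origin, $X$ is an unramified cover of the reduced plane curve $\{f=0\}$. So it is an ICIS of dimension one. For $C\subseteq\{1,\dots,s\}$ write $k_C=\sum_{i\in C}k_i$, $q_C=\prod_{i\in C}q_i$ and $z_C=\prod_{i\in C}z_i$.

\begin{proposition}\label{count}
Let $\theta=1$ if all the $q_i$ are linear, and $\theta=2$ otherwise. The curve \eqref{curve} satisfies
\[
\mu=1+\sum_Cm(m+k_C-2),\qquad
\mu-\tau\geq\sum_C\left(\Big\lfloor\frac{(m+k_C-3)^2}4\Big\rfloor-\binom{\theta k_C+1}2\right),
\]
where $C$ runs over all subsets of $\{1,\dots,s\}$.
\end{proposition}

\begin{proof}
The ring $R$ is free over $\CC\{x,y\}/(f)$ with basis the $z_C$. Write $\{f,q\}=f_xq_y-f_yq_x$. Up to constants, the maximal minors of the Jacobian matrix are
\[
z_1\cdots z_sf_x,\qquad z_1\cdots z_sf_y,\qquad \{f,q_i\}\prod_{j\neq i}z_j\quad(1\leq i\leq s).
\]
We have $\lambda(R/xR)=2^sm$, $\lambda(R/f_yR)=2^sm(m-1)$ and $\lambda(R/z_iR)=2^{s-1}mk_i$. Remark \ref{facts}(a), applied to the coordinate $x$, gives
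\[
\mu+2^sm-1=\lambda(R/z_1\cdots z_sf_yR)=2^sm(m-1)+2^{s-1}m\sum_ik_i.
\]
This is the formula for $\mu$.

Fix $C$, with complement $C'$. Multiply the first two minors by $z_C$, and the $i$-th of the others by $z_{C\setminus\{i\}}$ for $i\in C$. We find that $J$ contains $z_{C'}\fb_C$, where
\[
\fb_C=\big(f,\ q_Cf_x,\ q_Cf_y,\ (q_C/q_i)\{f,q_i\}\ (i\in C)\big)\subseteq\CC\{x,y\}.
\]
By Remark \ref{facts}(c), $\tau\leq\sum_C\lambda(\CC\{x,y\}/\fb_C)$. We estimate each term by passing to initial forms. Put $Ef=xf_x+yf_y$, so that $Ef=mf+\ell^{m+1}$.

If $C$ is empty, the initial ideal of $\fb_C$ contains $F_x$, $F_y$ and $\ell^{m+1}$. Lemma \ref{lefschetz}, with $p=m+1$ and $j=0$, bounds its colength by $1+m(m-2)-\lfloor(m-3)^2/4\rfloor$.

Let $C$ be non-empty, and write $q=q_C$ and $k=k_C$. By the Leibniz rule, $\{f,q\}\in\fb_C$. Euler's formula for $q$ gives
\begin{equation}\label{euler}
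kqf_x=q_xEf+y\{f,q\},\qquad kqf_y=q_yEf-x\{f,q\}.
\end{equation}
Hence $(q_x,q_y)\ell^{m+1}\subseteq\fb_C$. Since $q$ is squarefree, $(q_x,q_y)$ contains $\n^{2k}$, and it is the unit ideal if $k=1$.

Suppose that all the $q_i$ are linear and $k\geq2$. For distinct $i,j\in C$, the element $q_j\{f,q_i\}-q_i\{f,q_j\}$ is a non-zero constant multiple of $Ef$. So $(q/q_iq_j)\ell^{m+1}\in\fb_C$. For fixed $j$, the forms $q/q_iq_j$ are a basis of the forms of degree $k-2$. Thus $\n^{k-2}\ell^{m+1}\subseteq\fb_C$.

In all cases $\n^{\theta k}\ell^{m+1}\subseteq\fb_C$. The initial ideal of $\fb_C$ also contains $F$ and $\{F,q\}$, of degrees $m$ and $m+k-2$. These two forms are coprime. Indeed, by \eqref{euler} with $F$ in place of $f$, a common linear factor would divide $qF_x$ and $qF_y$, which is impossible because $Fq$ is squarefree. Lemma \ref{lefschetz} now applies with $p=m+1$, $L=m+k-3$ and $j=\theta k$. Summing over $C$ and subtracting from $\mu$ gives the result.
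\end{proof}

\begin{theorem}\label{curves}
For every $c\geq2$ there is a family of curves \eqref{curve} of embedding dimension $c+1$ and growing multiplicity with $\liminf\mu/\tau>4/3$. Moreover, $\liminf_{c\to\infty}\rho(1,c)\geq\sqrt2$.
\end{theorem}

\begin{proof}
Let $s=c-1$. First take all $k_i=k\geq2$ and $m=8sk$. The embedding dimension is $c+1$, and the multiplicity is at least $m$. As $k\to\infty$, Proposition \ref{count} with $\theta=2$ gives
\[
4(\mu-\tau)-\mu\geq k^2\sum_C|C|\,(8s-7|C|)-O(k).
\]
The sum is positive and $\mu=O(k^2)$. Hence $\liminf(\mu-\tau)/\mu>1/4$, which is the first assertion.

Next take all $k_i=1$ and $m=\lceil(1+\sqrt2)s/2\rceil$, and let $s\to\infty$. We have $0\leq|C|/m\leq1$. By the law of large numbers, $|C|/m$ concentrates at $t=\sqrt2-1$. Proposition \ref{count} with $\theta=1$ gives
\[
\liminf\frac{\mu-\tau}{\mu}\geq\frac{(1+t)^2/4-t^2/2}{1+t}=1-\frac1{\sqrt2}.\qedhere
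\]
\end{proof}

\begin{example}
For a general linear form $\ell$ in $x,y$, let
\[
X=\{z^2=x^{16}+y^{16},\ \ x^{243}+y^{243}+\ell^{244}=0\}\subset\CC^3.
\]
Proposition \ref{count} gives $\mu=121015$ and $\mu-\tau\geq120^2+128^2-528=30256$. Thus $4\tau\leq363036<363045=3\mu$.
\end{example}

\section*{Conclusion}

Several questions are left open by these results.

\begin{enumerate}
\item The constant in Theorem \ref{A}$(a)$ is unlikely to be of the right order. Is $\rho(n,c)\leq n+1$ for all $c$? This holds for $c=1$ by \cite{Liu}, for $n=1$ by \cite{DG}, and for $n=2$ by Theorem \ref{C}.

\item Theorem \ref{D} and \cite{DG} give $\sqrt2\leq\sup_c\rho(1,c)\leq2$. Is the supremum $\sqrt2$? Is $\rho(1,2)$ rational?

\item Theorem \ref{B} holds in every characteristic, whereas Lemma \ref{BS} was proved by a vanishing theorem. Does the bound on $e(J)$ in Theorem \ref{uniform} hold in positive characteristic?
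\end{enumerate}

\end{document}
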